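\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Cycl}{Cycl}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}

\title{\Large\bf The cyclicity of a non-smooth weak focus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar piecewise smooth vector fields whose two components have a common hyperbolic focus on the switching line, and we bound the number of crossing limit cycles born from this point under arbitrary smooth perturbations. In particular, the two foci may separate and leave the line. For a weak focus of order $k$ we prove that the cyclicity lies between $k+3$ and $k+C$, where $C$ depends only on the ratio $\gamma$ of the real and imaginary parts of the eigenvalues. Hence the cyclicity is finite if and only if some Lyapunov constant is nonzero. It equals $k+3$ for every $k$ when $|\gamma|$ is below an absolute constant. For every $\gamma\ne0$, the number $k+3$ is the exact maximum among perturbations that do not make both foci virtual. Hyperbolicity cannot be dropped: for $\gamma=0$ a weak focus of order $k$ can generate $3(k+1)/2$ limit cycles.
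\end{abstract}

\section{Introduction and statement of the main results}

Let $\Omega$ be the space of pairs $Z=(X,Y)$ of $\mathcal C^\infty$ vector fields on a closed disc centered at the origin $O$, with the $\mathcal C^\infty$-topology. A pair represents the Filippov vector field \cite{F}
\begin{equation}\label{sys}
Z(x,y)=\begin{cases}X(x,y)=(X_1,X_2)&\text{if } y>0,\\ Y(x,y)=(Y_1,Y_2)&\text{if } y<0,\end{cases}
\end{equation}
with switching line $\Sigma=\{y=0\}$. A periodic orbit is called \emph{crossing} if it meets $\Sigma$, and does so only where $X_2Y_2>0$. An equilibrium of $X$ in $y<0$, or of $Y$ in $y>0$, is called \emph{virtual}. Following Li and Chen \cite{LC}, we write $Z\in\Omega_0$ if $O$ is a non-degenerate equilibrium of both $X$ and $Y$ and $X_{2x}(O)Y_{2x}(O)>0$. The \emph{cyclicity} $\Cycl(Z)$ is the supremum of all $N$ for which there is a sequence $Z_j\to Z$ in $\Omega$ such that $Z_j$ has $N$ crossing limit cycles shrinking to $O$.

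Li and Chen showed that a limit cycle can bifurcate from $O$ for every $Z\in\Omega_0$, and that infinitely many can bifurcate for certain piecewise linear $Z$. They left the general bifurcation problem open. The basic question is when $\Cycl(Z)$ is finite and what its value is. We address it for the non-smooth counterpart of the degenerate Hopf bifurcation.

Assume that $DX(O)$ and $DY(O)$ have non-real eigenvalues $\lambda^+$ and $\lambda^-$, and put
$$\gamma_+=\frac{\re\lambda^+}{|\im\lambda^+|},\qquad \gamma_-=-\frac{\re\lambda^-}{|\im\lambda^-|}.$$
The return map $\Pi$ of the positive $x$-axis is smooth up to $0$, and $\Pi'(0)=e^{\pi(\gamma_+-\gamma_-)}$. We call $O$ a \emph{weak focus} if $\gamma_+=\gamma_-$, and then denote the common value by $\gamma$. It has \emph{order} $k\ge1$ if
$$\Pi(x)=x+V_{k+1}x^{k+1}+\mathcal O(x^{k+2}),\qquad V_{k+1}\ne0,$$
and order $\infty$ if $\Pi(x)-x$ is flat. The generic case is $\gamma\ne0$, where $O$ is a hyperbolic focus of both components.

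The Lyapunov constants $V_l$ were studied in \cite{CGP,HZ}. If $O$ remains an equilibrium of both components, Rolle's theorem shows that at most $k$ limit cycles bifurcate. Opening a sliding segment gives one more by the pseudo-Hopf bifurcation. This is the usual source of lower bounds for piecewise polynomial systems, see for instance \cite{GT}. A general perturbation also moves the two foci off $\Sigma$. The return map then has singularities tending to $O$, and its Taylor coefficients no longer control its fixed points. The piecewise linear case is already difficult. Three limit cycles were found in \cite{HY,LP}, the upper bound eight was proved in \cite{CFN}, and the sharp bound three was obtained only recently by Xu and Yu \cite{XY}. We know of no upper bound for a nonlinear weak focus under general perturbations. Our first goal is to give one.

\begin{thm}\label{t1}
Let $Z\in\Omega_0$ have at $O$ a weak focus of order $k\in\mathbb N^+\cup\{\infty\}$ with $\gamma\ne0$.
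\begin{description}
\item{\rm(1)} There is a constant $C(\gamma)$, independent of $k$ and of the nonlinear terms, such that
$$k+3\le\Cycl(Z)\le k+C(\gamma).$$
In particular, $\Cycl(Z)$ is finite if and only if $k$ is finite.
\item{\rm(2)} There is an absolute constant $\gamma_0>0$ such that $\Cycl(Z)=k+3$ whenever $0<|\gamma|<\gamma_0$.
\end{description}
\end{thm}

A smooth weak focus of order $k$ has cyclicity $k$, see \cite{R}. Theorem~\ref{t1} is the corresponding statement for \eqref{sys}. Four of the $k+3$ cycles are created from a weak focus of order one by changing a trace and translating the two components. These operations preserve the degree of a polynomial. So a construction that finishes by unfolding such a focus through the trace and a pseudo-Hopf bifurcation can gain two more cycles in the same degree.

Our second goal is to locate the perturbations that could exceed $k+3$. Let $\Cycl^*(Z)$ be defined as $\Cycl(Z)$, using only those $Z_j$ whose two foci are not both virtual.

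\begin{thm}\label{t2}
Under the hypotheses of Theorem~\ref{t1}, $\Cycl^*(Z)=k+3$ for every $\gamma\neq0$.
\end{thm}

We expect that $\Cycl(Z)=k+3$ for all $\gamma\ne0$, but we have not proved this for $|\gamma|\ge\gamma_0$. The constants $C(\gamma)$ and $\gamma_0$ come from a compactness argument and are not computed.

Our third result shows that a bound of the form $k+C$ depends on the hyperbolicity of the two foci.

\begin{thm}\label{t3}
Let $k$ be odd, $X=(-y,x+x^{k+1})$ and $Y=(-y,x)$. Then $O$ is a weak focus of order $k$ with $\gamma=0$, and $\Cycl(Z)\ge3(k+1)/2$.
\end{thm}

To obtain the upper bounds we rescale by the displacement of the foci. A limiting displacement function appears, with some growth exponent $e$ at infinity. At most $k-e$ cycles escape to larger scales. The main work is to show that the limiting function accounts for at most $e+3$ cycles, or $e+C$ when both foci are virtual.

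Several tools are borrowed. Our equation for a linear half-return map is a form of the integral characterization in \cite{CF}, and the convexity in Lemma~\ref{lin} is known \cite{CFGN}. The midpoint and half-length coordinates are taken from \cite{XY}. The three innermost cycles in the lower bound come from the bifurcation at infinity of \cite{FPTT}. The derivation--division method is classical \cite{R}, and the use of the imaginary part of a Melnikov function along a cut goes back to Petrov \cite{P}.

Section 2 describes the half-return maps. In Section 3 we deduce Theorems~\ref{t1} and \ref{t2} from two propositions on Melnikov functions, which are proved in Section 4. Section 5 contains the proof of Theorem~\ref{t3}.

\section{Preliminaries}

After the change $x\to-x$ we may assume $X_{2x}(O)>0$. Put
$$X^+=X,\qquad X^-(x,y)=\bigl(-Y_1(x,-y),\,Y_2(x,-y)\bigr).$$
Both fields rotate anticlockwise, and the eigenvalues of $DX^\pm(O)$ are positive multiples of $\gamma_\pm+i$ and $\gamma_\pm-i$. The change $(x,t)\to(-x,-t)$ reverses the sign of $\gamma$, so we assume $\gamma>0$ until Section 5. We write $\rho=e^{\pi\gamma}>1$.

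An \emph{arc} is an orbit segment in $y>0$ going from $(u,0)$ to $(v,0)$, with $v<u$, and transversal to $\Sigma$ at both ends. Its midpoint and half-length are $m=(u+v)/2$ and $s=(u-v)/2$. For a field close to $Z$, the points near $O$ where orbits cross upwards form an interval, and a closed orbit meets this interval only once. Hence small crossing periodic orbits correspond to pairs of arcs of $X^+$ and $X^-$ with the same $(m,s)$.

\subsection{The half-return map of a linear focus}

For $p=b-id\in\mathbb C$ put $c=b-\gamma d$, and for $v\le c\le u$ with $u,v\neq p$ let
\begin{equation}\label{G}
G(u,v;p,\gamma)=\re\bigl[(1+i\gamma)\bigl(\Log(u-p)-\Log(p-v)\bigr)\bigr]+\pi\gamma,
\end{equation}
with principal logarithms. This function is invariant under real translations and positive dilations of $(u,v,p)$, and
\begin{equation}\label{Gu}
G_u=\frac{u-c}{|u-p|^2},\qquad G_v=\frac{c-v}{|v-p|^2},\qquad G_\gamma=\tau:=\pi+\Arg(p-v)-\Arg(u-p).
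\end{equation}
If $d\ne0$, then $G$ is analytic for all real $u,v$. If $d>0$, it is also antisymmetric in $u,v$.

For $v<u$ we have $0<\tau<2\pi$, and $G=0$ means $v-p=e^{(\gamma+i)\tau}(u-p)$. Equivalently,
\begin{equation}\label{Ez}
\frac{p-m}{s}=\coth\frac{(\gamma+i)\tau}{2}=E-iz,\qquad
E=\frac{\sinh\gamma\tau}{\cosh\gamma\tau-\cos\tau},\quad z=\frac{\sin\tau}{\cosh\gamma\tau-\cos\tau}.
\end{equation}
Put $\eta=E-\gamma z>0$. Since $\eta=(c-m)/s$, the condition $v\le c\le u$ reads $\eta\le1$.

\begin{lm}\label{lin}
There is $\tau_*\in(\pi,2\pi)$ such that $\eta\le1$ exactly for $\tau\le\tau_*$. On $(0,\tau_*]$ the function $z$ decreases from $+\infty$ to some $z_*<0$. Regarded as a function of $z\in[z_*,\infty)$, $E$ is analytic and satisfies
$$E(0)=\tanh(\pi\gamma/2),\qquad E''>0,\qquad E'''<0.$$
Near $z=\infty$ it is an odd convergent Laurent series $\gamma z+E_\infty z^{-1}+\cdots$ with $E_\infty>0$.
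\end{lm}

\begin{proof}
The inequality $\eta\le1$ is equivalent to $e^{\gamma\tau}(\cos\tau-\gamma\sin\tau)\le1$. The left side starts at $1$, decreases on $(0,\pi)$, and increases to $e^{2\pi\gamma}$ on $(\pi,2\pi)$. This gives $\tau_*$. With a dot denoting $d/d\tau$, differentiation of \eqref{Ez} gives
$$\dot z=-\frac q2,\qquad \dot\eta=\gamma(1-\eta^2)-(1+\gamma^2)\eta z,\qquad q:=1-\eta^2+(1+\gamma^2)z^2>0.$$
Near $\tau=0$ the functions $1/z$ and $\eta$ are odd and analytic with positive derivatives. This gives the Laurent series. The value $E(0)$ is taken at $\tau=\pi$.

Let $P=E'(z)=\gamma-2\dot\eta/q$. The equations above yield
$$\dot P=-\eta(1+P^2),\qquad E''=\frac{2\eta(1+P^2)}q>0,\qquad \frac{d}{d\tau}\log E''=3\eta J,\quad J:=\frac{\gamma}{3\eta^2}-P.$$
It remains to prove $J>0$. For $\tau\ge\pi$ this follows from $P\le P|_{\tau=\pi}=-\gamma$. Since $J\to+\infty$ as $\tau\to0$, it suffices to show $\dot J>0$ at any zero of $J$ in $(0,\pi)$. At such a zero,
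$$\dot J=\eta+\frac{\gamma(\gamma-6\dot\eta)}{9\eta^3},\qquad 6\dot\eta=\gamma q\,\frac{3\eta^2-1}{\eta^2}.$$
We are done if $\dot\eta\le0$. If $\dot\eta>0$, then $0<(1+\gamma^2)z<\gamma(1-\eta^2)/\eta$, and so $q<(1-\eta^2)/\eta^2$. Therefore
$$\frac{6\dot\eta}\gamma<\frac{(1-\eta^2)(3\eta^2-1)}{\eta^4}=1-\frac{(2\eta^2-1)^2}{\eta^4}\le1,$$
and again $\dot J>0$.
\end{proof}

Thus the solutions of $G=0$ are given by $m=b-sE(d/s)$. We fix $z_0<z_*$ so close to $z_*$ that, for all parameters near $\gamma$, the function $E$ extends to $[z_0,\infty)$ with $E''>0$ and $E'''<0$, and $G_u+G_v>0$ along the corresponding solutions.

\subsection{The half-return map of a perturbed focus}

\begin{lm}\label{non}
Let $W$ be $X^+$ or $X^-$, let $W_j\to W$ in $\mathcal C^\infty$, and fix a large integer $r$. For large $j$ there are $p_j=b_j-id_j\to0$, $\gamma_j\to\gamma$, and functions $\varphi_j$ converging in $\mathcal C^r$ on a fixed neighborhood of $0$, with the following properties. Here $E_j$ is the function $E$ for $\gamma_j$, and
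$$F_j(u,v)=G(u,v;p_j,\gamma_j)+\varphi_j(u)-\varphi_j(v).$$
\begin{description}
\item{\rm(1)} Every arc of $W_j$ near $O$ satisfies $F_j(u,v)=0$. The focus of $W_j$ lies in $y<0$ if and only if $d_j>0$.
\item{\rm(2)} For some $s_0>0$ there is a function $m_j$ on $I_j=\{0<s<s_0: d_j>z_0s\}$ such that $F_j(m_j+s,m_j-s)=0$ and
\begin{equation}\label{est}
\Bigl|\frac{d^n}{ds^n}\bigl(m_j(s)-b_j+sE_j(d_j/s)\bigr)\Bigr|\le C(s+|d_j|)^{2-n},\qquad 0\le n<r.
\end{equation}
If $d_j>0$, then $m_j$ extends to an even $\mathcal C^{r-1}$ function.
\item{\rm(3)} For any sequence of arcs of $W_j$ shrinking to $O$, we have $\liminf d_j/s\ge z_*$, and $m=m_j(s)$ for large $j$.
\end{description}
\end{lm}

\begin{proof}
Let $o_j=(x_j,y_j)$ be the focus, $A_j=DW_j(o_j)$, and $\Phi_j^t$ the flow. The eigenvalues of $A_j$ have the same positive real part. Hence the linearizing map $\lim_{t\to\infty}e^{tA_j}(\Phi_j^{-t}-o_j)$ exists with all derivatives, uniformly in $j$, on a fixed neighborhood of $O$; compare \cite{S}. We obtain complex coordinates $\zeta_j$, convergent in $\mathcal C^\infty$, in which $W_j$ is a positive multiple of $\dot\zeta=(\gamma_j+i)\zeta$. We normalize $\partial_x\zeta_j(o_j)=1$. The rotation is anticlockwise, so $\im\partial_y\zeta_j(o_j)$ has a positive limit.

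Let $T_j$ be the Taylor polynomial of degree $r+1$ of $\zeta_j(\cdot,0)$ at $x_j$, and let $p_j$ be its root near $0$. Then $p_j=x_j+y_j\partial_y\zeta_j(o_j)+\mathcal O(y_j^2)$. So $-d_j$ has the sign and the size of $y_j$, and $|x-x_j|\le C|x-p_j|$ for real $x$. It follows that $(\zeta_j(x,0)-T_j(x))/(x-p_j)$ is bounded in $\mathcal C^{r+1}$. Consequently
$$\zeta_j(x,0)=(x-p_j)U_j(x),$$
where $U_j$ converges in $\mathcal C^r$ to a function equal to $1$ at $0$. Put $\varphi_j=\re[(1+i\gamma_j)\Log U_j]$.

The function $\re[(1+i\gamma_j)\log\zeta_j]$ is constant along orbits. In particular, the tangency point of $W_j$ with $\Sigma$ has abscissa $b_j-\gamma_jd_j+\mathcal O(d_j^2)$, and this point separates the ends of each arc. To prove (1) we must check that $\arg\zeta_j$ increases along an arc by $\tau+\Arg U_j(v)-\Arg U_j(u)$, with $\tau$ as in \eqref{Gu}.

If $d_j\ge0$, deform the arc to the segment from $u$ to $v$, indented above $p_j$ when $d_j=0$. This gives the formula. If $d_j<0$, the increment along the segment is the stated quantity minus $2\pi$. This increment is negative, because the segment subtends at $p_j$ an angle at least $C^{-1}\min\{1,s/|d_j|\}$, whereas $\Arg U_j$ varies by $\mathcal O(s)$. The increment along an orbit is positive. So the arc and the segment enclose the focus, and $2\pi$ must be added. This proves (1).

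Now translate by $b_j$ and divide all lengths by a number $L$ comparable to $s+|d_j|$. Then $F_j$ becomes $G+\mathcal O(L)$ in $\mathcal C^r$. The set $\{s\ge0,\ s+|d|=1,\ d\ge z_0s\}$ is compact, and $\partial_mG>0$ on the linear solution when $s>0$. Near $s=0$ we use instead the even functions $F_j/s$ and $G/s$, for which $\partial_m(G/s)>0$ by \eqref{Gu}. The Implicit Function Theorem gives (2).

For a sequence of arcs, the data rescaled by $L=s+|d_j|$ are bounded, since the tangency point lies in $(v,u)$. Any limit satisfies $v\le c\le u$, and either $s=0$ or $G=0$. (The limits $u=p$ and $v=p$ are excluded, as $G$ would be unbounded.) By Lemma~\ref{lin} the limit lies on the linear solution with $d\ge z_*s$. Local uniqueness in the Implicit Function Theorem gives (3).
\end{proof}

For the unperturbed fields $X^\pm$ we have $p=0$, and the half-return maps are $\sigma_\pm(u)=-\rho u+\mathcal O(u^2)$. Let $\varphi_\pm$ be the corresponding functions. If $\varphi_+-\varphi_-=\kappa x^l+\mathcal O(x^{l+1})$, then
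$$F_+(u,\sigma_-(u))=\kappa\bigl(1-(-\rho)^l\bigr)u^l+\mathcal O(u^{l+1}).$$
The left side is comparable to $(\sigma_--\sigma_+)/u$, and $\rho>1$. Thus $O$ has order $k<\infty$ exactly when
\begin{equation}\label{order}
\varphi_+(x)-\varphi_-(x)=\kappa x^k+\mathcal O(x^{k+1}),\qquad\kappa\ne0.
\end{equation}

\section{Proofs of Theorems~\ref{t1} and \ref{t2}}

For $0<\tau\le\tau_*$ with $\tau\neq\pi$, put $u=(E-1)/z$ and $v=(E+1)/z$. By \eqref{Ez}, the pairs $(u,v)$ with $\tau>\pi$ are the solutions of $G=0$ for $p=i$. The pairs $(-u,-v)$ with $\tau<\pi$ are the solutions for $p=-i$. A \emph{Melnikov function} is a function
\begin{equation}\label{M}
M(\tau)=c_0\tau+\sum_{l=1}^kc_l(u^l-v^l)+\re\Bigl(\frac{c_*}{u-i}-\frac{c_*}{v-i}\Bigr),
\end{equation}
where $c_0,\dots,c_k\in\mathbb R$ and $c_*\in\mathbb C$ are not all zero. It is odd and analytic near $\tau=0$, and meromorphic near $\tau=\pi$. We define the integer $e(M)\le k$ by $|M|\asymp|\tau-\pi|^{-e(M)}$.

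\begin{prop}\label{real}
A Melnikov function does not vanish identically, and $e(M)\ge-2$. It has at most $e(M)+2$ zeros in $(\pi,\tau_*]$, counted with multiplicity.
\end{prop}

If $M$ has a zero of order $2n_0+1$ at $\tau=0$, let $n(M)$ be $n_0$ plus the number of its zeros in $(0,\pi)$, counted with multiplicity.

\begin{prop}\label{virt}
There are $C(\gamma)\ge3$ and $\gamma_0>0$, both independent of $k$, such that every Melnikov function satisfies $n(M)\le e(M)+C(\gamma)$. If $\gamma<\gamma_0$, then $n(M)\le e(M)+2$.
\end{prop}

We postpone the proofs to Section 4 and first derive the two bounds on the cyclicity.

\begin{lm}\label{upper}
Let $k<\infty$, and let $Z_j\to Z$ have $N$ crossing periodic orbits shrinking to $O$. Then $N\le k+C(\gamma)$. If $\gamma<\gamma_0$, or if the foci of $Z_j$ are never both virtual, then $N\le k+3$.
\end{lm}

\begin{proof}
Apply Lemma~\ref{non} to both components, with $r$ large in terms of $k$ and $C(\gamma)$. We suppress $j$, write $p_\pm,\gamma_\pm,\varphi_\pm,F_\pm,m_\pm,E_\pm$ for the perturbed data, and pass to subsequences freely. After a translation, $b_-=0$. The half-lengths of the $N$ orbits are distinct and tend to $0$. They are zeros of both
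$$B(s)=m_+(s)-m_-(s)\qquad\text{and}\qquad \Delta(s)=(F_+-F_-)\bigl(m_-(s)+s,\,m_-(s)-s\bigr).$$
Write $\varphi_+-\varphi_-=\sum_{l=0}^k\psi_lx^l+x^{k+1}\tilde\psi(x)$. By \eqref{order}, $\psi_k\to\kappa$ and $\psi_l\to0$ for $l<k$. Put
$$\delta=p_+-p_-,\qquad \eps=|d_-|+|\delta|.$$
If $\eps=0$, then $\Delta$ converges in $\mathcal C^k$ to a function with a zero of order $k$ at $0$, so $N\le k$. Assume $\eps>0$, and put
$$\mu=|\gamma_+-\gamma_-|+\frac{|\delta|}\eps+\sum_{l=1}^k|\psi_l|\eps^l\ \ge\ \frac{|\kappa|}2\eps^k.$$
Let $\bar p_\pm=\bar b_\pm-i\bar d_\pm$ be the limits of $p_\pm/\eps$.

\emph{Step 1. The limit $M(\xi)=\lim\Delta(\eps\xi)/\mu$.}
Suppose first that $\bar p_+\ne\bar p_-$. Then $\mu$ has a positive limit. By \eqref{est}, the functions $f(w)=wB(\eps/w)/\eps$ converge for small $w>0$, with derivatives, to
$$\bar f(w)=(\bar b_+-\bar b_-)w-E(\bar d_+w)+E(\bar d_-w).$$
Denote by $-e$ the order of $\bar f$ at $0$. Since $E''(0)E'''(0)\ne0$, we have $e\in\{-1,-2,-3\}$, and $e=-3$ requires $\bar d_+=-\bar d_-\ne0$. By \eqref{Gu}, $|M(\xi)|\asymp|\bar f(1/\xi)|\asymp\xi^e$ as $\xi\to\infty$.

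Suppose next that $\bar p_+=\bar p_-$. Then this point is $i$ or $-i$. Linearize $G$ in $(p,\gamma)$, and use $G_\gamma=\tau$ and $\eps^{k+1}=o(\mu)$. We find that $M$ is a Melnikov function in the variable $\xi=1/|z(\tau)|$. Its coefficients are not all zero by the choice of $\mu$. The convergence holds with $r-k-2$ derivatives on compact sets. These may contain the endpoint $\xi=1/|z_*|$ if $\bar p_\pm=i$, and the endpoint $\xi=0$ if $\bar p_\pm=-i$. We put $e=e(M)$, and again $|M(\xi)|\asymp\xi^e$.

\emph{Step 2. For large fixed $R$, at most $k-e$ orbits have $s\ge R\eps$.}
Put $w=\eps/s$. By the homogeneity of $G$ and the Implicit Function Theorem, $m_-/s$ is a function of $(s,w)$, uniformly bounded in $\mathcal C^r$ near $(0,0)$. Hadamard's lemma gives
\begin{equation}\label{had}
\Delta=(\gamma_+-\gamma_-)f_0+w\re\Bigl(\frac\delta\eps f_*\Bigr)+\sum_{l=1}^k\psi_ls^lf_l+s^{k+1}f_{k+1},
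\end{equation}
where the $f$'s are functions of $(s,w)$ with uniformly bounded derivatives up to order $r-k-2$. Moreover, $f_k(0,0)\to(1-E(0))^k-(-1-E(0))^k\ne0$.

Expand $f_0,f_*,f_1,\dots,f_k$ by Taylor's formula with remainder $\mathcal O(s^{k+4}+w^{k+4})$. Each resulting monomial in \eqref{had} is a multiple of some power $s^n$, $n\in\mathbb Z$. It is both $\mathcal O(\mu(s/\eps)^n)$ and $\mathcal O(s^n)$. With $\theta=s\,d/ds$, we get
$$\Delta=\sum_{n=e}^ka_ns^n+\mathcal R,\qquad|\theta^l\mathcal R|\le C\bigl(\mu(s/\eps)^{e-1}+s^{k+1}\bigr),\quad 0\le l\le k+3,$$
where $C$ is independent of $R$ and $j$. The coefficient $a_k$ has a nonzero limit. Setting $s=\eps\xi$ and comparing with $M$, we see that $a_e\eps^e/\mu$ also has a nonzero limit. Hence, for $s\ge R\eps$,
$$|\theta^l\mathcal R|\le C(R^{-1}+s)\bigl(|a_e|s^e+|a_k|s^k\bigr).$$
If $e=k$, there are no zeros with $s$ small. If $e<k$, apply the $k-e-1$ operators $\theta-n$ with $e<n<k$. By Rolle's theorem each removes at most one zero. The result is $g=\tilde a_es^e+\tilde a_ks^k+\tilde{\mathcal R}$, with a remainder of the same kind. At every zero of $g$, the function $(\theta-e)g$ has the sign of $\tilde a_k$. So $g$ has at most one zero, and the claim follows.

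\emph{Step 3. If $\bar p_+\ne\bar p_-$, at most $e+3$ orbits have $s<R\eps$.}
We count the zeros of $B$ on its interval of definition in $(0,R\eps)$. There are three cases.

If $\bar d_+=\bar d_-$, then $B/\eps\to\bar b_+-\bar b_-\ne0$ uniformly by \eqref{est}. There are no zeros.

Let $\bar d_+\ne\bar d_-$ and $d_+d_->0$. Then $|\bar d_+|\ne|\bar d_-|$, so $e\ge-2$. Put $\Lambda_\pm=E_\pm-zE_\pm'$. From \eqref{est}, and from evenness when $d_\pm>0$, we get
$$m_\pm'(s)=-\Lambda_\pm(d_\pm/s)+\mathcal O(s).$$
By Lemma~\ref{lin}, $\Lambda_\pm$ is strictly monotone on each side of $0$ and is asymptotic to a positive multiple of $1/z$ at infinity. Also $\Lambda_+-\Lambda_-=o(1)(1+|z|)^{-1}$. It follows that $|B'(s)|\ge C^{-1}s/\eps$. So there is at most one zero, and $1\le e+3$.

Finally, let $\bar d_+\ne\bar d_-$ and $d_+d_-\le0$. For $w\ge1/R$, estimate \eqref{est} gives
$$f'''(w)=-\Bigl(\frac{d_+}\eps\Bigr)^3E_+'''\Bigl(\frac{d_+w}\eps\Bigr)+\Bigl(\frac{d_-}\eps\Bigr)^3E_-'''\Bigl(\frac{d_-w}\eps\Bigr)+\mathcal O(\eps w^{-4}).$$
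By Lemma~\ref{lin} the two main terms do not have opposite signs, and one of them has modulus at least $C^{-1}w^{-4}$. Thus $f'''\ne0$. By the Budan--Fourier theorem, the number of zeros in $w>1/R$ is at most the number of sign changes in $(f,f',f'',f''')$ at $1/R$. For large $R$ and $j$ the first $1-e$ entries have the same sign, because $\bar f$ has order $-e$ at $0$. This leaves at most $e+3$ sign changes.

Together with Step 2, we obtain $N\le k+3$ whenever $\bar p_+\ne\bar p_-$.

\emph{Step 4. The case $\bar p_+=\bar p_-$.}
If $\bar p_\pm=i$, the values $s/\eps<R$ accumulate only in $[1/|z_*|,R]$, by Lemma~\ref{non}(3). Rolle's theorem and Proposition~\ref{real} show that there are at most $e+2$ of them. Hence $N\le k+2$.

If $\bar p_\pm=-i$, both foci are virtual and $\Delta$ is odd. A zero of $M$ of order $2n_0+1$ at $\xi=0$ therefore produces at most $n_0$ positive zeros. So at most $n(M)$ orbits have $s<R\eps$, and $N\le k-e+n(M)$. Proposition~\ref{virt} completes the proof.
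\end{proof}

\begin{lm}\label{lower}
For $k\in\mathbb N^+\cup\{\infty\}$ we have $\Cycl^*(Z)\ge k+3$.
\end{lm}

\begin{proof}
Push $X^+$ forward by a diffeomorphism equal to $(x+\alpha x^{l+1},y)$ near $O$. This adds $\alpha(\rho+(-\rho)^{l+1})u^{l+1}+\mathcal O(u^{l+2})$ to $\sigma_+$, and the coefficient is nonzero for $l\ge1$ and $\alpha\neq0$. In particular, a weak focus of order $\infty$ is a limit of weak foci of any given finite order. So we may assume $k<\infty$.

Perform this operation for $l=k-1,\dots,1$, and then add a multiple of $(x,y)$ to $X^+$. Choose the successive perturbations rapidly decreasing in size, so that the coefficients of $\sigma_+-\sigma_-$ alternate in sign. Then $\sigma_+-\sigma_-$ has $k$ sign changes at small positive $u$, and $\gamma_+-\gamma_-$ is nonzero and as small as we wish.

Now translate the linear parts of $X^+$ and $X^-$. Any values $p_\pm$ can be obtained. Periodic orbits of this piecewise affine system with large half-length $1/w$ are the zeros of
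$$f(w)=(b_+-b_-)w-E_+(d_+w)+E_-(d_-w).$$
Here $f(0)=\tanh(\pi\gamma_-/2)-\tanh(\pi\gamma_+/2)$ is small and nonzero. Choose $d_+=\pm1$ so that $A=-d_+E'''(0)/3$ has sign opposite to $f(0)$, and define $t>0$ by $f(0)=-6At^3$. Since $E''(0)\ne0$, we can choose $d_-$ near $-d_+$, and then $b_+-b_-$, so that the coefficients of $w^2$ and $w$ are $-6At$ and $11At^2$. As $\gamma_+-\gamma_-\to0$,
$$t^{-3}f(tw)\to A(w-1)(w-2)(w-3).$$
So the displacement function of the affine system has three sign changes.

Translate the nonlinear fields by $\eps$ times the same vectors. After rescaling by $\eps$ they converge to the affine ones. For small $\eps$ the three new sign changes and the $k$ old ones therefore coexist. The resulting $k+3$ periodic orbits are isolated, because Lemma~\ref{upper} allows only finitely many near $O$. Exactly one focus is virtual, since $d_+d_-<0$.
\end{proof}

\begin{proof}[{\bf Proofs of Theorems~\ref{t1} and \ref{t2}}]
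We have $\Cycl^*(Z)\le\Cycl(Z)$. Lemma~\ref{lower} gives all the lower bounds, and Lemma~\ref{upper} gives all the upper bounds.
\end{proof}

\section{Proofs of Propositions~\ref{real} and \ref{virt}}

In both proofs the variable is the value $H$ of a first integral. We put $a=(1+i\gamma)/2$, so that $a+\bar a=1$.

\begin{proof}[{\bf Proof of Proposition~\ref{real}}]
\emph{Step 1. A series with positive weights.}
Near $x=\infty$ let
$$H(x)=x(1-i/x)^a(1+i/x)^{\bar a},\qquad\text{so that}\qquad \frac{H'}H=\frac{x-\gamma}{1+x^2}.$$
For $p=i$ the equation $G=0$ becomes $H(v)=-\rho H(u)$, and $\tau=\pi+\arctan(1/u)-\arctan(1/v)$. Hence $M=c_0\pi+Q(u)-Q(v)$, where $Q$ is $c_0\arctan(1/x)$ plus a linear combination of $(x-i)^{-1}$, $(x+i)^{-1}$ and $(x+i)^l$ with $1\le l\le k$.

Expand $Q=\sum_{n\ge-k}Q_nH^{-n}$. For $n\ne0$, integration by parts over a large circle gives
$$Q_n=-\frac1{2\pi in}\oint Q'(x)H(x)^n\,dx,\qquad H^n=(x+i)^n\Bigl(1-\frac{2i}{x+i}\Bigr)^{an}.$$
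For such $n$ put $g_l=-2i(an-l)=\gamma n-i(n-2l)$ and
$$w_n=\frac{1}{(n+k)!}\prod_{l=2}^{n-2}g_l\quad(n\ge3),\qquad w_n=\frac1{(n+k)!}\prod_{l=n-1}^{1}g_l^{-1}\quad(-k\le n\le2).$$
The binomial theorem yields $Q_n=w_nP(n)$, where empty products equal $1$ and
\begin{align*}
P(n)&=-\frac ln\,g_0g_1\prod_{t=-1}^{l-1}g_{n+t}\prod_{t=l+1}^k(n+t)&&\text{for }Q=(x+i)^l,\quad l=-1,1,\dots,k,\\
P(n)&=g_1g_{n-1}\prod_{t=1}^k(n+t)&&\text{for }Q=\arctan(1/x).
\end{align*}
The case $(x-i)^{-1}$ follows by conjugation. Each $P$ is a polynomial in $n$ of degree $k+2$. In the first line $P(0)=0$, since $g_0$ and $g_n$ are multiples of $n$, and the last product contains $n$ when $l=-1$. In the second line $P(0)=4\,k!$.

The factors of $w_n$ come in conjugate pairs $g_l,g_{n-l}$, apart from $g_{n/2}=\gamma n$ when $n$ is even. So $w_n$ is real, and it is negative exactly when $n$ is negative and even. The number $1-(-\rho)^{-n}$ has the same sign. Therefore, with $H=H(u)$,
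\begin{equation}\label{series}
M=\sum_{n\ge-k}P(n)\,\nu_nH^{-n},\qquad \nu_n=w_n\bigl(1-(-\rho)^{-n}\bigr)>0,\quad\nu_0=\frac\pi{4\,k!},
\end{equation}
where $P$ is a real polynomial of degree $D\le k+2$. If $P\equiv0$, then $c_0=0$ and $Q$ is constant, which is excluded. So $M\not\equiv0$. Moreover, $P$ vanishes at the $k-e$ integers $-k\le n<-e$, where $e=e(M)$. Hence $e\ge-2$.

\emph{Step 2. The endpoint.}
As $\tau$ runs over $(\pi,\tau_*]$, the point $u$ decreases from $+\infty$ to $\gamma$. Put $t=\log(H/H(\gamma))$. Then $\sqrt t$ is an analytic local coordinate at $\tau_*$. The series of $\arctan(1/u)$ has positive coefficients and continues analytically along $t>0$. By Pringsheim's theorem it converges for $t>0$, and hence so does \eqref{series}. Since $\partial_t\arctan(1/u)=-1/(u-\gamma)$, we obtain
$$\sum_{n\ge1}n^{k+3}w_nH^{-n}\asymp t^{-1/2},\qquad\text{and so}\qquad|\partial_t^{k+3-D}M|\asymp t^{-1/2}\quad\text{as }t\to0.$$
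Let $n_*\ge0$ be the order of $M$ at $\tau_*$. The same derivative is $\mathcal O(t^{n_*/2-(k+3-D)})$. Thus
\begin{equation}\label{deg}
D\le k+2-\lfloor n_*/2\rfloor.
\end{equation}

\emph{Step 3. Descartes' rule.}
Consider a nonzero series $f=\sum_{n\ge -k} f_nH^{-n}$ that converges for $t>0$ and is meromorphic in $\sqrt t$ at $0$, with leading term a multiple of $t^\alpha$. Let $N(f)$ be $\max\{0,\lceil\alpha\rceil\}$ plus the number of zeros in $t>0$, with multiplicity. We claim that $N(f)$ is at most the number of sign changes of $(f_n)$.

If there is no sign change, then $f$ has no zeros and $\alpha\le0$. Otherwise apply $\partial_t+\nu$, with $\nu$ between the two indices of a sign change. This removes one sign change. It lowers $N$ by at most one, by Rolle's theorem for $H^\nu f$, where $t=0$ is used as an additional zero if $\alpha>0$. The claim follows by induction.

The coefficients in \eqref{series} have at most $D-(k-e)$ sign changes. By \eqref{deg}, the number of zeros of $M$ in $(\pi,\tau_*)$ is at most $e+2-\lfloor n_*/2\rfloor-\lceil n_*/2\rceil=e+2-n_*$.
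\end{proof}

On the virtual side the corresponding series alternates and does not converge on the whole range. We use a functional equation instead.

\begin{proof}[{\bf Proof of Proposition~\ref{virt}}]
\emph{Step 1. Analytic continuation.}
Put $U=-u$ and $V=-v$. These are the two solutions $V<c<U$ of
$$h(x)-h(c)=\log H,\qquad h(x)=a\log(x+i)+\bar a\log(x-i),\qquad c=-\gamma,$$
where $H>1$ is now the variable. Since $\tau=\arctan U-\arctan V$, we have $M=Q(U)-Q(V)$. Here $Q$ is $c_0\arctan x$ plus a real rational function whose finite poles are simple and lie at $\pm i$. Note that $\im Q$ is single-valued and $\im Q(\bar x)=-\im Q(x)$.

As functions of $\log H$, both $U$ and $V$ solve $x'=(1+x^2)/(x+\gamma)$. The only pole of this equation on the Riemann sphere is $c$, where solutions have a square-root branch point. Every branch of $h$ has imaginary part in $\pi\mathbb Z$ on the real axis. Hence $U$ and $V$ continue holomorphically to $\im H>0$, with $\im U>0>\im V$, and they are continuous up to the real axis away from $0$.

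Near $H=1$ the function $M/\sqrt{H-1}$ is analytic, and $n:=n(M)$ is the number of its zeros in $[1,\infty)$. As $H$ decreases from $1$ to $0$, the points $U$ and $V$ leave $c$ as complex conjugates. They cannot return to $c$, because the periods $2\pi i\bar a\mathbb Z$ of $h$ in the upper half plane contain no nonzero real number. So $M$ is purely imaginary on $(0,1)$.

Near infinity, $U=\phi(H)$ and $V=\phi(-\rho H)$ for a real Laurent series $\phi$ with a simple pole. Thus $M=\mathcal O(|H|^e)$ there. By the identity theorem, $U(H)=\overline{V(-\bar H/\rho)}$ throughout the half plane. In particular, $U(-t)=\overline{V(t/\rho)}$ and $V(-t)=\overline{U(\rho t)}$ for $t>0$. This gives
\begin{equation}\label{fe}
\im M(-t)=\tfrac12\im M(\rho t)+\tfrac12\im M(t/\rho),\qquad t>0.
\end{equation}
Finally, the function $\re(h/\bar a)=\log|x-i|+\re\bigl((a/\bar a)\Log(x+i)\bigr)$ is single-valued in the upper half plane, and tends to $-\infty$ only at $i$. Hence $|U-i|\asymp|V+i|\asymp|H|^{2/(1+\gamma^2)}$ as $H\to0$, and $M=\mathcal O(|H|^{-2})$.

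\emph{Step 2. An integral equation.}
Assume $n\ge e+3$, and let $H_1,\dots,H_n\ge1$ be the zeros. Put
$$\omega(H)=\prod_{l=1}^n\Bigl(1-\frac H{H_l}\Bigr),\qquad \Psi(H)=\frac{H^{5/2}M(H)}{\omega(H)\sqrt{H-1}}.$$
The function $\Psi$ is real on $(0,\infty)$, and by \eqref{fe} also on $(-\infty,-\rho)$. So it extends holomorphically to $\mathbb C\setminus[-\rho,0]$. It is bounded, and it is $\mathcal O(|H|^{e+2-n})$ at infinity. With $f(t)=\im\Psi(-t+i0)$, Cauchy's formula gives
\begin{equation}\label{mom}
\Psi=-Sf,\qquad Sf(s):=\frac1\pi\int_0^\infty\frac{f(t)\,dt}{s+t},\qquad\int_0^\infty t^lf(t)\,dt=0\quad(0\le l\le n-e-4).
\end{equation}
Let $\chi(t)=\sqrt{1-t}\,\Psi(t)=t^{5/2}\im M(t)/\omega(t)$ for $0<t<1$, and $\chi(t)=0$ for $t\ge1$. Then $\chi\not\equiv0$, and \eqref{fe} reads
$$f(t)=\frac{\rho^{-5/2}\omega(\rho t)\chi(\rho t)+\rho^{5/2}\omega(t/\rho)\chi(t/\rho)}{2\,\omega(-t)\sqrt{1+t}}.$$
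Put $K=\sum1/H_l$. Then $\max\{0,1-Kt\}\le\omega(t)\le1$ on $[0,1]$, and $e^{Kt/(1+\rho)}\le\omega(-t)\le e^{Kt}$ on $[0,\rho]$. Replace the variable $t$ by $t/(1+K)$ and keep the names $f$ and $\chi$. This preserves $S$ and the vanishing of the moments. We arrive at
\begin{equation}\label{ie}
\chi=-A\cdot Sf,\qquad f(t)=B_1(t)\chi(\rho t)+B_2(t)\chi(t/\rho).
\end{equation}
Here we set each coefficient equal to zero where the corresponding argument of $\chi$ exceeds $1+K$. Then
\begin{equation}\label{AB}
0\le A\le1,\qquad0\le B_l\le Ce^{-t/(1+\rho)},\qquad|A-1|+|B_l-B_l(0)|\le Ct,
\end{equation}
with $B_1(0)=\rho^{-5/2}/2$ and $B_2(0)=\rho^{5/2}/2$. The constant $C$ depends only on an upper bound for $\rho$. In particular, it does not depend on $k$, $n$ or the $H_l$.

\emph{Step 3. The equation with frozen coefficients.}
For $0<\beta<1$ let $\|\chi\|^2=\int_0^\infty|\chi|^2t^{2\beta-1}dt$, and put $T\chi(t)=B_1(0)\chi(\rho t)+B_2(0)\chi(t/\rho)$. We have $S(t^{-\nu})=t^{-\nu}/\sin\pi\nu$. By the Mellin--Plancherel theorem, $S$ is bounded and $I+ST$ is unitarily equivalent to multiplication by
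$$1+\frac{\cosh\pi\gamma(\nu+5/2)}{\sin\pi\nu},\qquad\re\nu=\beta.$$
This function tends to $1$ as $|\im\nu|\to\infty$, and its zeros are isolated. So for fixed $\gamma$ we can choose $\beta$ such that
\begin{equation}\label{inv}
\|\chi+ST\chi\|\ge C^{-1}\|\chi\|.
\end{equation}
For $\beta=1/2$ and $\gamma\to0$, the multiplier converges uniformly to $1+1/\cosh(\pi\im\nu)$. Hence \eqref{inv} also holds with $\beta=1/2$, uniformly for small $\gamma$.

\emph{Step 4. Compactness.}
If the proposition fails, there is a sequence of Melnikov functions, with arbitrary $k_j$, such that one of the following holds:
\begin{description}
\item{\rm(a)} $\gamma$ is fixed and $n_j-e_j\to\infty$;
\item{\rm(b)} $\gamma_j\to0$ and $n_j\ge e_j+3$.
\end{description}
Choose $\beta$ as in Step 3 and normalize $\|\chi_j\|=1$. By \eqref{AB} there is $\alpha>0$ such that $e^{\alpha t}f_j$ is bounded in norm. We may assume that it converges weakly to $e^{\alpha t}f$. Then all moments of $f_j$ converge to those of $f$. Also $Sf_j\to Sf$ locally uniformly on $(0,\infty)$, and $|Sf_j(s)|\le C/s$.

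We claim that $f=0$. In case (a) all moments of $f$ vanish by \eqref{mom}. Its Laplace transform is analytic near $0$, so $f=0$. In case (b) we have $\rho_j\to1$, and \eqref{ie} gives
$$f_j(t)=-\bigl(B_{1,j}(t)A_j(\rho_jt)+B_{2,j}(t)A_j(t/\rho_j)\bigr)Sf(t)+o(1)$$
locally uniformly. The bracket is nonnegative, so $f\cdot Sf\le0$ almost everywhere. On the other hand,
$$\int_0^\infty f\cdot Sf\,dt=\frac1\pi\int_0^\infty\Bigl(\int_0^\infty e^{-xt}f(t)\,dt\Bigr)^2dx.$$
Thus $f=0$ in this case too.

By dominated convergence, the norms of $Sf_j$ and $\chi_j$ over $(t_0,\infty)$ now tend to $0$ for every $t_0>0$. On $(0,t_0)$ we use the last estimate in \eqref{AB}, and then let $t_0\to0$. This shows that $(1-A_j)Sf_j\to0$ and $T\chi_j-f_j\to0$ in norm. Therefore
$$\chi_j+ST\chi_j=(1-A_j)Sf_j+S(T\chi_j-f_j)\to0,$$
which contradicts \eqref{inv}.
\end{proof}

\section{Proof of Theorem~\ref{t3}}

The field $X$ has the first integral $(x^2+y^2)/2+x^{k+2}/(k+2)$. Since $k$ is odd,
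$$\sigma_+(u)=-u-\frac{2}{k+2}u^{k+1}+\mathcal O(u^{k+2}),\qquad\sigma_-(u)=-u.$$
So $O$ is a weak focus of order $k$.

Let $a_+=1$, $a_-=2$ and $r_\pm^2=x^2+(y+a_\pm)^2$. Take polynomials $Q_\pm$ of degree at most $(k-1)/2$, an even monic polynomial $P_+$ of degree $k+1$, and $P_-=0$. Consider
$$W_\eps^\pm=\bigl(-(y+a_\pm),\,x\bigr)+\eps^k\Bigl[Q_\pm(r_\pm^2)\,(x,\,y+a_\pm)+\bigl(0,P_\pm(x)\bigr)\Bigr].$$
All terms in the bracket other than $x^{k+1}$ have degree at most $k$. Hence the fields $\eps W_\eps^\pm(x/\eps,y/\eps)$ converge to $X^\pm$ in $\mathcal C^\infty$ as $\eps\to0$.

For $\eps=0$, the arc of $W_0^\pm$ from $(u,0)$ ends at $(-u,0)$ after time $2\arctan(u/a_\pm)$. Let $\sigma_{\pm,\eps}$ be the half-return maps of $W_\eps^\pm$. Integrating the derivative of $r_\pm^2$ along the arcs, we find that $(\sigma_{+,\eps}^2-\sigma_{-,\eps}^2)/(4\eps^k)$ converges locally uniformly in $u>0$ to
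$$\int_0^uP_+(x)\,dx+(1+u^2)Q_+(1+u^2)\arctan u-(4+u^2)Q_-(4+u^2)\arctan\frac u2.$$
Allow for the moment any leading coefficient in $P_+$. The two arctangents branch at different points, so these functions form a linear space of dimension
$$\frac{k+3}2+2\cdot\frac{k+1}2=\frac{3(k+1)}2+1.$$
A space of analytic functions is an extended Chebyshev space on a short interval where its Wronskian does not vanish. So some member has $3(k+1)/2$ simple positive zeros. After a small change the leading coefficient of $P_+$ is nonzero, and we divide by it to make $P_+$ monic.

For small $\eps$ the analytic function $\sigma_{+,\eps}-\sigma_{-,\eps}$ then has at least $3(k+1)/2$ isolated zeros. In the original scale they give crossing limit cycles of size $\mathcal O(\eps)$. This proves Theorem~\ref{t3}. \qed

\end{document}
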